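\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\He}{\mathscr H}
\newcommand{\Sc}{\mathscr S}
\newcommand{\Ke}{\mathscr K}
\newcommand{\CA}{\mathcal A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\sHom}{\underline{\Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\para}{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Tame and wild cyclotomic algebras]{Tame and wild Ariki--Koike algebras and cyclotomic $q$-Schur algebras}
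\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether an Ariki--Koike algebra, a cyclotomic $q$-Schur algebra, or a block of either, is of finite, tame or wild type. The parameters and the characteristic are arbitrary. Up to Morita equivalence, the only tame block of a cyclotomic $q$-Schur algebra is the Auslander algebra of $F[x]/(x^4)$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix an algebraically closed field $F$ of characteristic $p\ge 0$. A finite dimensional $F$-algebra has \emph{finite type} if it has finitely many indecomposable modules up to isomorphism. Otherwise, by Drozd's theorem, exactly one of two things happens. Either the indecomposables of each dimension lie in finitely many one-parameter families, and the algebra is \emph{tame}, or their classification contains that of pairs of matrices, and it is \emph{wild}. We refer to \cite{Erd90} for details. In our usage, tame algebras are of infinite type.

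This paper concerns the Ariki--Koike algebra $\He_{n,r}$ and the cyclotomic $q$-Schur algebra $\Sc_{n,r}$ with parameters $q\in F^\times$ and $Q_1,\dots,Q_r\in F$. The case $r=1$ was settled by Erdmann--Nakano \cite{EN01,EN02}, and the Hecke algebras of type B by Ariki \cite{Ari05,Ari17}. For general $r$, Wada \cite{Wad} gave a numerical criterion for $\He_{n,r}$ and $\Sc_{n,r}$ to have finite type when $q\neq1$ and all $Q_i$ are powers of $q$. For these parameters, Li--Qi \cite{LQ} found the blocks of finite type of both algebras when $p\ne2$, and Ariki--Song--Wang \cite{ASW} found the finite, tame and wild blocks of $\He_{n,r}$. The related question of Schurian-finiteness is studied for $r=2$ in \cite{ALSW}.

These works do not separate the tame from the wild blocks of $\Sc_{n,r}$. They also leave aside repeated parameters $Q_i=0$, and \cite[Remark 3.11]{Wad} leaves open the case $q=1$, $n=2$. We complete the classification for all parameters.

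\begin{itemize}
\item We determine the type of every block of $\He_{n,r}$ and of $\Sc_{n,r}$ (Theorem \ref{blocks}). A block of $\Sc_{n,r}$ is wild whenever the corresponding block of $\He_{n,r}$ has infinite type, and we identify all the other blocks of $\Sc_{n,r}$ up to Morita equivalence.
\item We give explicit numbers $N_1\le N_2$, depending on the parameters, such that $\He_{n,r}$ has finite type for $n<N_1$, is tame for $N_1\le n<N_2$, and is wild for $n\ge N_2$. For $n\geq 2$ the algebra $\Sc_{n,r}$ has finite type if $n<N_1$ and is wild otherwise (Theorem \ref{main}).
\end{itemize}
The second result also corrects the criterion of \cite{Wad}, which can fail for $n\le2$ when three parameters coincide (Remarks \ref{final}).

The main tool is the following general fact (Theorem \ref{cover}).

\smallskip
\emph{Let $Y$ be a generator over a self-injective algebra $B$ of infinite type. If $\End_B(Y)$ has finite global dimension, then it is wild.}
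\smallskip

\noindent
We deduce it from Crawley-Boevey's theorem on the Auslander--Reiten translation of tame algebras. It leaves only the blocks of $\Sc_{n,r}$ lying over blocks of finite type, and these are determined by Cartan matrices (Proposition \ref{finitecover}). For $\He_{n,r}$ we take the results of \cite{EN02,Ari17,ASW} as input (Theorem \ref{known}). The remaining parameters are treated by counting dimensions of families of modules, in the manner of de la Pe\~na \cite{dlP91} (Propositions \ref{graded} and \ref{tensor}).

\section{Criteria for the representation type of algebras}

Algebras and modules are finite dimensional over $F$, and modules are right modules.

\para\label{facts}
We use the following known results for an algebra $A$.
\begin{enumerate}
\item If a quotient of $A$, or a corner $\ve A\ve$ with $\ve$ idempotent, is of infinite (resp.\ wild) type, then so is $A$ \cite{Erd90}.
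\item The same holds for a subalgebra $C$ which is a direct summand of $A$ as a $C$-bimodule \cite[\S2]{EN02}.
\item If $A$ is of infinite type, then it has infinitely many non-isomorphic indecomposable modules of some one dimension. This is the second Brauer--Thrall conjecture, proved in \cite{Bau85,Bon85}.
\item If $A$ is not wild, then in each dimension all but finitely many indecomposable modules $T$ satisfy $\tau T\cong T$, where $\tau$ is the Auslander--Reiten translation \cite[Theorem D]{CB88}.
\end{enumerate}

\para\label{gen}
\textit{Endomorphism algebras of generators.}
Let $B$ be a self-injective algebra, $Y$ a generator of its module category, and $A=\End_B(Y)$. Up to Morita equivalence we may assume that $B$ is a direct summand of $Y$. Let $\ve\in A$ be the projection onto $B$, so that $\ve A\ve=B$.

The functor $E=\Hom_B(Y,-)$ is left exact and satisfies $(EX)\ve\cong X$. It restricts to an equivalence from $\add Y$ to the projective $A$-modules. Write $\nu$ for the Nakayama functors and $D$ for the $F$-dual. For a projective $B$-module $P$ there are natural isomorphisms
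\begin{equation}\label{nak}
\nu_A EP=D\Hom_A(EP,EY)\cong D\Hom_B(P,Y)\cong E\nu_BP .
\end{equation}
As usual, $\sHom_B$ denotes homomorphisms modulo those factoring through a projective module.

\begin{lem}\label{stable}
Suppose that $A$ is not wild. For each $d$, only finitely many indecomposable $B$-modules $X$ of dimension at most $d$ satisfy $\sHom_B(Y,X)\ne0$.
\end{lem}

\begin{proof}
Let $X$ be indecomposable and non-projective, hence non-injective. Take a minimal projective presentation $P_1\to P_0$ of $X'=\tau^{-1}X$. Then $X$ is the kernel of $\nu P_1\to\nu P_0$. Let
\[
T=\operatorname{Coker}(EP_1\to EP_0)\cong X'\otimes_B\ve A .
\]
We have $T\ve\cong X'$ and, by adjunction, $\End_A(T)\cong\End_B(X')$. So $T$ is indecomposable and determines $X$. Its dimension is bounded in terms of $\dim X$.

Since $E$ is an equivalence on $\add Y$, the presentation $EP_1\to EP_0$ is minimal. Thus \eqref{nak} and left exactness give
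\[
\tau T\cong\operatorname{Ker}(E\nu P_1\to E\nu P_0)\cong EX .
\]
By \ref{facts} (iv), $T\cong EX$ for all but finitely many $X$ of dimension at most $d$. For such an $X$ there is a surjection $EP_0\to EX$. As $P_0\in\add Y$, it is induced by a map $P_0\to X$. Surjectivity means that every map $Y\to X$ factors through $P_0$.
\end{proof}

\begin{thm}\label{cover}
Let $B$ be self-injective of infinite type and let $Y$ be a generator. If $A=\End_B(Y)$ has finite global dimension, then $A$ is wild.
\end{thm}

\begin{proof}
Let $g$ be the global dimension, and suppose that $A$ is not wild. The syzygy functor $\Omega$ permutes the isomorphism classes of indecomposable non-projective $B$-modules, and $\dim\Omega X\le\dim B\cdot\dim X$. By \ref{facts} (iii) and Lemma \ref{stable}, there is therefore an indecomposable non-projective $X$ with
\[
\sHom_B(Y,\Omega^jX)=0\qquad(0\le j\le g).
\]
For these $j$, every map $Y\to\Omega^jX$ lifts to the projective cover $P_j$ of $\Omega^jX$. Hence the sequences
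\[
0\to E\Omega^{j+1}X\to EP_j\to E\Omega^jX\to0
\]
are exact. So $E\Omega^gX$ is a $g$-th syzygy of $EX$, and is projective. Multiplying by $\ve$ gives $\Omega^gX\in\add Y$. Now $\sHom_B(Y,\Omega^gX)=0$ forces $\Omega^gX$ to be projective, a contradiction.
\end{proof}

\para\label{three}
\textit{Three families of algebras.}
Let $Z_k$ be the basic Brauer tree algebra of a line with $k$ edges and no exceptional vertex, with simple modules $L_1,\dots,L_k$ in order. Its Cartan matrix has $2$ on the diagonal, $1$ next to the diagonal, and $0$ elsewhere. Thus $Z_1=F[x]/(x^2)$, and $Z_2$ is the path algebra of an oriented $2$-cycle modulo the paths of length three. Put
\[
\CA_{k+1}=\End_{Z_k}(Z_k\oplus L_k),\qquad
\Gamma_m=\End_{F[x]/(x^m)}\Big(\bigoplus_{j=1}^mF[x]/(x^j)\Big).
\]
The algebra $\CA_{k+1}$ is the one in \cite[1.6]{Wad}. It is $Z_{k+1}$ modulo the socle of the last projective module, so it has finite type. The Auslander algebra $\Gamma_m$ has finite type for $m\le3$, is tame for $m=4$, and is wild for $m\ge5$ (see \cite[\S7]{DR92} and \cite{DrM06}).

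Both families are known to occur as blocks of $\Sc_{n,r}$ \cite{Wad,LQ}. The next proposition recognizes them from the algebra $B$.

\begin{prop}\label{finitecover}
In the setting of \ref{gen}, suppose that $A$ is quasi-hereditary, with standard, simple and indecomposable projective modules $W^\la$, $L^\la$ and $P^\la$. Suppose also that $(P^\mu:W^\la)=[W^\la:L^\mu]$ and $W^\la\ve\ne0$ for all $\la,\mu$.
\begin{enumerate}
\item If $B=F[x]/(x^m)$, then $A$ is Morita equivalent to $\Gamma_m$.
\item If $B=Z_k$, then $A$ is Morita equivalent to $\CA_{k+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $j_1<\dots<j_s=m$ be the lengths of the indecomposable summands of $Y$. The Cartan matrix of $A$ is $(\min(j_a,j_b))_{a,b}$, with determinant $j_1(j_2-j_1)\cdots(j_s-j_{s-1})$. A quasi-hereditary algebra has Cartan determinant $1$, so all lengths $1,\dots,m$ occur.

(ii) Let $P_i$ be the projective cover of $L_i$, and write $EP_i=P^{\mu_i}$. Consider the matrix $D_0=([W^\la:L^{\mu_i}])_{\la,i}$. It has no zero row, and ${}^tD_0D_0$ is the Cartan matrix of $Z_k$. Hence each column has exactly two non-zero entries, both equal to $1$. Consecutive columns share one row, and other pairs of columns share none. So there are $k+1$ rows, and they form the vertices of a line whose edges are the columns. In particular $Y$ has, up to isomorphism, exactly one non-projective indecomposable summand $M$.

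Let $\la$ be maximal. Then $P^\la=W^\la$ has endomorphism ring $F$, whereas $\dim\End(P_i)=2$. Therefore $W^\la=EM$. If $L_i$ is a composition factor of $M=W^\la\ve$, then $W^\la$ is a subquotient of $P^{\mu_i}$. Being projective, it embeds in $P^{\mu_i}$. So $M$ embeds in $P_i$ and has socle $L_i$. This can hold for only one $i$. Thus $\la$ is an end of the line, and $M$ is $L_1$ or $L_k$. These two cases are exchanged by an automorphism of $Z_k$.
\end{proof}

We turn to wildness criteria based on dimension. The first lemma is standard (cf.\ \cite{dlP91}).

\begin{lem}\label{count}
Let $(M_v)_{v\in V}$ be an algebraic family of $d$-dimensional modules over an algebra which is not wild. If each isomorphism class meets the variety $V$ in a set of dimension at most $c$, then $\dim V\le c+d$.
\end{lem}

\begin{proof}
The indecomposables of dimension at most $d$ lie in finitely many families parametrized by points or lines. Taking direct sums, we see that all modules of dimension $d$ lie in finitely many families $(N_z)_{z\in Z}$ with $\dim Z\le d$. For each of these, the set $\{(v,z)\mid M_v\cong N_z\}$ is constructible, and its fibres over $Z$ have dimension at most $c$. The projections of these sets cover $V$.
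\end{proof}

\begin{prop}\label{graded}
Let $A=\bigoplus_{i\ge0}A_i$ be a graded algebra. If some $A_j$ with $j\geq1$ is a free right $A_0$-module of rank $k\ge3$, then $A$ is wild.
\end{prop}

\begin{proof}
Passing to a quotient, assume $A_i=0$ for $i>j$. Then $A_{>0}$ annihilates $A_j$ on both sides. Let $P=A^{\oplus t}$, and write its component of degree $j$ as $X\oplus X'$, with $X$ and $X'$ free over $A_0$ of ranks $t$ and $(k-1)t$. For $\phi\in V=\Hom_{A_0}(X,X')$, the graph $N_\phi$ is an $A$-submodule of the radical of $P$. The modules $P/N_\phi$ form an algebraic family, and $\dim V=(k-1)t^2\dim A_0$.

An isomorphism $P/N_\phi\cong P/N_\psi$ lifts to an element of $GL_t(A)$ carrying $N_\phi$ to $N_\psi$. This group acts on $X\oplus X'$ through $GL_t(A_0)$. So isomorphism classes in $V$ have dimension at most $t^2\dim A_0$. If $A$ were not wild, Lemma \ref{count} would give $(k-2)t^2\dim A_0\le t\dim A$ for all $t$, which is false.
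\end{proof}

The case $U=F[x]/(x^3)$ of the next lemma is due to Drozd \cite{Dro72}.

\begin{lem}\label{drozd}
If $U=F[x]/(x^3)$ or $U=Z_2$, then $U\otimes F[y]/(y^2)$ is wild.
\end{lem}

\begin{proof}
Take a $\ZZ^2$-graded vector space whose components have $t$ times the following dimensions.
\[
\begin{array}{ccccccccc}
1&\to&2&&&&&&\\
&&\uparrow&&&&&&\\
&&4&\to&6&\to&4&&\\
&&&&\uparrow&&\uparrow&&\\
&&&&4&\to&6&\to&4\\
&&&&&&&&\uparrow\\
&&&&&&&&2
\end{array}
\]
Let $V$ be the variety of commuting pairs of operators $x,y$, acting along the horizontal and the vertical arrows respectively. The relations $x^3=y^2=0$ hold automatically, so each point of $V$ is a module. For $U=Z_2$ we let $x$ be the sum of the two arrows of $U$, and the two primitive idempotents project onto the even and the odd columns.

The pair $(x,y)$ has $162t^2$ matrix entries. Commutativity is a condition on the one square only, and imposes $16t^2$ equations. Hence $\dim V\ge146t^2$. The group of graded base changes has dimension $145t^2$.

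Graded modules are modules over a Galois covering with torsion-free group $\ZZ^2$ or $2\ZZ\times\ZZ$. Forgetting the grading therefore preserves indecomposability, and identifies two indecomposables only if they are translates \cite[Lemma 3.5]{Gab81}. By the Krull--Schmidt theorem, each isomorphism class meets $V$ in finitely many orbits of the base change group. The modules have dimension $33t$, so Lemma \ref{count} fails for $t>33$.
\end{proof}

\begin{prop}\label{tensor}
Let $C_1,\dots,C_s$, with $s\ge2$, be connected non-simple symmetric algebras with positive definite Cartan matrices. Then $C_1\otimes\dots\otimes C_s$ is tame if $s=2$ and both factors are Morita equivalent to $F[x]/(x^2)$. Otherwise it is wild.
\end{prop}

\begin{proof}
We may assume that the factors are basic. The algebra $F[x,y]/(x^2,y^2)$ is well known to be tame. In each factor, an indecomposable projective module is not simple and has isomorphic top and socle. So every local corner has dimension at least $2$, and maps onto $F[y]/(y^2)$. For $s\ge3$, a corner of the tensor product thus maps onto $F[x,y,z]/(x,y,z)^2$, which is wild.

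It remains to show that $C\otimes F[y]/(y^2)$ is wild if $C=C_1\not\cong F[x]/(x^2)$. A local corner of $C$ of dimension at least $3$ maps onto $F[x]/(x^3)$ or $F[x,z]/(x,z)^2$. If there is one, we conclude by Lemma \ref{drozd} or as for $s\ge3$.

Otherwise the Cartan matrix $(c_{ij})$ of $C$ has $c_{ii}=2$ for all $i$, and $c_{ij}\ne0$ for some $i\ne j$. Positive definiteness gives $c_{ij}=c_{ji}=1$. Let $\ve_i,\ve_j$ be the corresponding idempotents, and let $a$ and $b$ span $\ve_iC\ve_j$ and $\ve_jC\ve_i$. The symmetrizing form pairs these spaces, so $ab\neq0$ and $ba\ne0$. Hence the corner of $C$ at $\ve_i+\ve_j$ is $Z_2$, and Lemma \ref{drozd} applies.
\end{proof}

\section{Ariki--Koike algebras, cyclotomic $q$-Schur algebras and their blocks}

\para
\textit{Ariki--Koike algebras.}
The algebra $\He_{n,r}=\He_{n,r}(q;Q_1,\dots,Q_r)$ is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and
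\[
(T_0-Q_1)\cdots(T_0-Q_r)=0,\qquad (T_i-q)(T_i+1)=0\quad(1\le i<n).
\]
We call $n$ its \emph{rank}. Put $J_1=T_0$ and $J_{i+1}=q^{-1}T_iJ_iT_i$. By \cite{AK94}, the elements
\begin{equation}\label{basis}
J_1^{a_1}\cdots J_n^{a_n}T_w\qquad(0\le a_i<r,\ w\in\mathfrak S_n)
\end{equation}
form a basis. The algebra is cellular \cite{DJM98}, so its blocks have positive definite Cartan matrices. It is symmetric if $r=1$ or all $Q_i$ are non-zero \cite{MM98}. Let $e\in\{2,3,\dots,\infty\}$ be minimal such that $1+q+\dots+q^{e-1}=0$.

\begin{lem}\label{mono}
If $\He_{n',k}(q;Q_{i_1},\dots,Q_{i_k})$ is of infinite (resp.\ wild) type for some $n'\le n$ and $i_1<\dots<i_k$, then so is $\He_{n,r}$.
\end{lem}

\begin{proof}
Discarding parameters gives a quotient algebra. By \ref{facts} (i) and (ii), it is enough to check that $H=\He_{n-1,r}$ is a bimodule direct summand of $\He_{n,r}$ for $n\ge2$. The element $J_n$ commutes with $H$, and
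\[
J_n^aT_{n-1}=T_{n-1}J_{n-1}^a+(q-1)\sum_{b=1}^aJ_n^bJ_{n-1}^{a-b}.
\]
With \eqref{basis} this gives $\He_{n,r}=HT_{n-1}H+\sum_{a=0}^{r-1}J_n^aH$. Now $T_{n-1}$ commutes with $\He_{n-2,r}$, over which $H$ is generated by $r(n-1)$ elements. So $\dim HT_{n-1}H\le r(n-1)\dim H$. As $\dim\He_{n,r}=rn\dim H$, the sum of bimodules is direct.
\end{proof}

\para\label{schur}
\textit{Cyclotomic $q$-Schur algebras.}
Following \cite{DJM98}, put
\[
\Sc_{n,r}=\End_{\He_{n,r}}(Y),\qquad Y=\bigoplus_\mu M^\mu .
\]
Here $M^\mu$ is the permutation module of \cite{DJM98}, and $\mu$ runs over the $r$-compositions of $n$ with at most $n$ parts in each component. Allowing more parts gives a Morita equivalent algebra. This is the setting of \cite{Wad}; truncations with fewer parts are not considered here.

For all parameters, $\Sc_{n,r}$ is cellular and quasi-hereditary \cite{DJM98}. In particular it has finite global dimension. One of the $M^\mu$ is $\He_{n,r}$ itself, and the corresponding idempotent $\ve$ takes each Weyl module $W^\la$ to the Specht module $W^\la\ve\neq0$. The blocks of $\Sc_{n,r}$ are the algebras $\End_B(YB)$, where $B$ runs over the blocks of $\He_{n,r}$ \cite[\S2]{LM07}. They satisfy the reciprocity in Proposition \ref{finitecover} by cellularity.

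\para
\textit{Classes and factors.}
Divide $Q_1,\dots,Q_r$ into \emph{classes} according to their orbits under multiplication by $q$. Let these be $\mathbf Q_1,\dots,\mathbf Q_s$, of sizes $r_1,\dots,r_s$. By Dipper--Mathas \cite{DM02}, $\He_{n,r}$ is Morita equivalent to
\[
\bigoplus_{n_1+\dots+n_s=n}\He_{n_1,r_1}(q;\mathbf Q_1)\otimes\dots\otimes\He_{n_s,r_s}(q;\mathbf Q_s).
\]
So each block $B$ is Morita equivalent to a tensor product of blocks, one for each class. We call these the \emph{factors} of $B$.

A class is \emph{degenerate} if it has size at least two and either $q=1$ or its parameters are $0$. Other classes are \emph{regular}, and we use the same words for factors. The parameters in a degenerate class are equal, and when $q=1$ we may shift $T_0$ by a scalar. So the algebras attached to degenerate classes are
\[
\Ke_{n,r}=\He_{n,r}(q;0,\dots,0)\qquad(r\ge2).
\]
Each of them has only one block \cite[Theorem 2.11]{LM07}.

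\para
\textit{Regular factors.}
We use the root system of type $A^{(1)}_{e-1}$, or $A_\infty$ if $e=\infty$, with simple roots $\al_i$, fundamental weights $\La_i$ and null root $\delta$. A regular class of size one has $\La=\La_0$. A larger regular class consists of elements $cq^{f_1},cq^{f_2},\dots$ with $c\neq0$, and has $\La=\La_{f_1}+\La_{f_2}+\cdots$. We call the $f_j$ the \emph{residues} of the parameters, and write $\La=\sum_i\ell_i\La_i$.

The blocks of rank $n$ are labelled by the sums $\be$ of $n$ simple roots such that $\La-\be$ is a weight of the integrable module $V(\La)$ \cite{LM07}. Blocks whose weights are conjugate under the Weyl group are derived equivalent \cite{CR08} and have the same representation type. To a block we attach the pair $(\La,\be)$ for which $\La-\be$ is the \emph{dominant} weight in its orbit. Then $\hgt\be$ is at most the rank of the block. Conversely, every dominant weight $\La-\be\le\La$ is a weight of $V(\La)$, and so gives a block of rank $\hgt\be$.

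Let $\La|_\be=\sum\ell_i\La_i$, summed over the support of $\be$, and put
\[
\ga_d=\al_0+\dots+\al_d,\qquad\sigma=\al_{-1}+2\al_0+\al_1.
\]

\begin{thm}[{\cite{EN02}, \cite[Theorems A, B]{Ari17}, \cite[Main Theorem]{ASW}}]\label{known}
A regular factor with pair $(\La,\be)$ is simple if and only if $\be=0$. For $\be\ne0$ it has finite type in the cases \textup{(F1)--(F3)}, is tame in the cases \textup{(T1)--(T6)}, and is wild otherwise. The cases are listed up to automorphisms of the Dynkin diagram.
\[
\begin{array}{llll}
\textup{(F1)}&\be=\al_0,&\La|_\be=m\La_0,&m\ge2;\\
\textup{(F2)}&\be=\ga_d,&\La|_\be=\La_0+\La_d,&0<d<e-1;\\
\textup{(F3)}&\be=\delta,&\La=\La_0;&\\[2pt]
\textup{(T1)}&\be=\ga_d,&\La|_\be=m\La_0+\La_d,&0<d<e-1,\ m\ge2;\\
\textup{(T2)}&\be=\sigma,&\La|_\be=2\La_0,&e\ge4,\ p\ne2;\\
\textup{(T3)}&\be=2\al_0+\al_1,&\La|_\be=3\La_0,&e\ge3,\ p\ne3;\\
\textup{(T4)}&\be=2\al_0,&\La|_\be=4\La_0,&p\ne2;\\
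\textup{(T5)}&\be=\al_0+\al_d,&\La|_\be=2\La_0+2\La_d,&1<d<e-1;\\
\textup{(T6)}&\multicolumn{3}{l}{e=2,\text{ and }\be=\delta\text{ in level two or }\be=2\delta\text{ in level one.}}
\end{array}
\]
In the cases \textup{(F1)}, \textup{(F2)} and \textup{(F3)} the factor is Morita equivalent to $F[x]/(x^m)$, $Z_{d+1}$ and $Z_{e-1}$ respectively.
\end{thm}

For symmetric groups this is the classical criterion by defect groups. The case $e=\infty$ is included because, by \cite{BK09}, such a block is also a cyclotomic quiver Hecke algebra of type $A^{(1)}_{e'-1}$ for large $e'$. The last assertion holds in every characteristic. In case (F1) the factor is derived equivalent, hence Morita equivalent, to the local algebra $F[x]/(x^m)$. In cases (F2) and (F3) it has weight one, so it has the Cartan matrix of some $Z_k$ \cite[Theorem 4.12]{Fay06}, and a symmetric algebra with that Cartan matrix is Morita equivalent to $Z_k$.

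\section{The representation type for arbitrary parameters}

We begin with the degenerate factors. The case $q=1$, $r=2$ is in \cite[Proposition 41]{Ari05}.

\begin{prop}\label{degenerate}
Let $r\ge2$ and $q\in F^\times$. Then $\Ke_{1,r}=F[x]/(x^r)$, the algebra $\Ke_{2,2}$ is tame and symmetric, and $\Ke_{n,r}$ is wild for all other $(n,r)$ with $n\ge2$.
\end{prop}

\begin{proof}
Grade $\Ke_{n,r}$ by $\deg T_0=1$ and $\deg T_i=0$ for $i\ge1$. By \eqref{basis}, the component of degree $j$ is a free right module over the component of degree $0$. A basis consists of the monomials of degree $j$ in the $J_i$ with exponents less than $r$. For $n\ge3$ the component of degree $1$ has rank $n$. For $n=2$ and $r\ge3$ the component of degree $2$ has rank $3$. Proposition \ref{graded} gives wildness in both cases.

Let $n=r=2$ and put $x=T_0$. If $q=-1$, put $t=T_1+1$. The relations become $x^2=t^2=0$ and $(xt)^2=(tx)^2$. If $q\ne-1$, write $T_1=q\ve_1-\ve_2$ with orthogonal idempotents $\ve_1+\ve_2=1$, and put $x_{ij}=\ve_ix\ve_j$. The relation $x^2=0$ says that $x_{i1}x_{1j}+x_{i2}x_{2j}=0$ for all $i,j$. The braid relation says that $T_1$ commutes with $xT_1x$, that is, $qx_{i1}x_{1j}=x_{i2}x_{2j}$ for $i\ne j$. Together they are equivalent to
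\begin{gather*}
x_{11}x_{12}=x_{12}x_{22}=x_{21}x_{11}=x_{22}x_{21}=0,\\
x_{11}^2=-x_{12}x_{21},\qquad x_{22}^2=-x_{21}x_{12}.
\end{gather*}
In both cases we have a Brauer graph algebra, which is symmetric and special biserial, hence not wild \cite{WW85}. Its separated quiver is of type $\tilde A_1$ or $\tilde A_3$, so it is of infinite type.
\end{proof}

\begin{thm}\label{blocks}
Let $q\in F^\times$ and $Q_1,\dots,Q_r\in F$ be arbitrary. Let $B$ be a non-simple block of $\He_{n,r}$, and $A$ the corresponding block of $\Sc_{n,r}$.
\begin{enumerate}
\item $B$ has finite type if and only if it has exactly one non-simple factor, and this factor is $\Ke_{1,m}$ or is of type \textup{(F1)--(F3)}.
\item $B$ is tame if and only if one of the following holds.
\begin{itemize}
\item It has exactly one non-simple factor, and this factor is $\Ke_{2,2}$ or is of type \textup{(T1)--(T6)}.
\item It has exactly two non-simple factors, both Morita equivalent to $F[x]/(x^2)$.
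\end{itemize}
\item If $B$ has infinite type, then $A$ is wild.
\item If the factor in \textup{(i)} is of type \textup{(F2)} or \textup{(F3)}, then $A$ is Morita equivalent to $\CA_{d+2}$ or $\CA_e$ respectively, and has finite type.
\item If the factor in \textup{(i)} is $\Ke_{1,m}$ or is of type \textup{(F1)}, then $A$ is Morita equivalent to $\Gamma_m$. It has finite type for $m\le3$, is tame for $m=4$, and is wild for $m\ge5$.
\end{enumerate}
Simple blocks of $\He_{n,r}$ correspond to simple blocks of $\Sc_{n,r}$.
\end{thm}

\begin{proof}
If some factor is wild, then so is $B$, by \ref{facts} (i). Otherwise all factors are symmetric, since the regular ones are and Proposition \ref{degenerate} covers the degenerate ones. So (i) and (ii) follow from Theorem \ref{known} and Propositions \ref{degenerate} and \ref{tensor}.

If $B$ is wild, then so is $A$, because $B$ is a corner of $A$. If $B$ is tame, then it is symmetric, as we have just seen, and $A$ is wild by \ref{schur} and Theorem \ref{cover}. This proves (iii). Parts (iv) and (v) follow from Proposition \ref{finitecover} and \ref{three}, and the last assertion is immediate.
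\end{proof}

\para\label{thresholds}
We now pass from blocks to the whole algebras. For $a,b\in F$, let $d(a,b)$ be the least $d\ge0$ with $b=q^da$, or $\infty$ if there is none. Put $d_{ij}=d(Q_i,Q_j)$. A \emph{value} is an element of the set $\{Q_1,\dots,Q_r\}$. Let $m_1\ge m_2\ge\cdots$ be the multiplicities of the values, padded with zeros. A value is \emph{repeated} if its multiplicity is at least two.

\smallskip
Define $N_1$ as the minimum of the following numbers, where $i,j,k,l$ run over pairwise distinct indices.
\begin{enumerate}
\item[(a)] $2e$.
\item[(b)] $e$ and $2d_{ij}+4$, whenever $d_{ij}<\infty$.
\item[(c)] $d_{ij}+d_{jk}+1$ if $Q_i,Q_j,Q_k$ are not all equal, and $3$ if they are all equal.
\item[(d)] $d_{ij}+d_{kl}+2$.
\item[(e)] $2$, if there is a degenerate class.
\end{enumerate}

\smallskip
The definition of $N_2$ has three cases.

\emph{Case 1: $e=2$.} Let $\rho$ be the largest size of a class. Put $N_2=2$ if $\rho\ge3$; $N_2=3$ if $\rho=m_1=2$; $N_2=4$ if $\rho=2$ and $m_1=1$; and $N_2=6$ if $\rho=1$.

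\emph{Case 2: $e\ge3$ and $m_1=1$.} Put $N_2=N_1$.

\emph{Case 3: $e\ge3$ and $m_1\ge2$.} Let $N_2$ be the minimum of the following numbers.
\begin{enumerate}
\item[(a$'$)] $e$.
\item[(b$'$)] $3$ if there is a degenerate class, and $2$ if there is one of size at least three.
\item[(c$'$)] $d(a,b)+d(b,c)+1$, for pairwise distinct values $a,b,c$.
\item[(d$'$)] $d(a,b)+\kappa(a,b)$, for values $a\ne b$. Here $\kappa(a,b)=1$ if both are repeated. Otherwise $\kappa(a,b)=2$ if some value is still repeated after one copy each of $a$ and $b$ is deleted, and $\kappa(a,b)=3$ if not.
\item[(e$'$)] The least applicable number $c_0$ in the list
\[
\begin{array}{ll}
9&\text{always};\\
5&\text{if }m_2\ge2;\\
4&\text{if }m_1\ge3,\text{ or }p=2;\\
3&\text{if }m_1\ge4,\text{ or }m_3\ge2,\text{ or }(m_1\ge3\text{ and }p=3);\\
2&\text{if }m_1\ge5,\text{ or }(m_1\ge3\text{ and }m_2\ge2),\text{ or }(m_1\ge4\text{ and }p=2).
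\end{array}
\]
\end{enumerate}

\begin{thm}\label{main}
Let $q\in F^\times$ and $Q_1,\dots,Q_r\in F$ be arbitrary.
\begin{enumerate}
\item $\He_{n,r}$ has finite type if $n<N_1$, is tame if $N_1\le n<N_2$, and is wild if $n\ge N_2$.
\item For $n\ge2$, $\Sc_{n,r}$ has finite type if $n<N_1$, and is wild if $n\ge N_1$.
\item $\Sc_{1,r}$ has finite type if $m_1\le3$, is tame if $m_1=4$, and is wild if $m_1\ge5$.
\end{enumerate}
\end{thm}

The proof takes up the rest of the section, apart from the closing remarks. We prepare one tool for each direction.

\para\label{pieces}
\textit{Pieces.}
Let $B$ be a block of rank $n<e$ whose degenerate factors have rank at most one. For each regular factor $(\La,\be)$, the connected components of the support of $\be$ are intervals. We call the restrictions of $\be$ to these intervals the \emph{pieces} of $B$. A parameter, or its value, \emph{lies in} a piece if its residue is in the interval. A factor $\Ke_{1,m}$ also counts as a piece, of height one and type (F1), in which its $m$ parameters lie.

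The heights of the pieces add up to at most $n$. By Theorem \ref{blocks}:
\begin{itemize}
\item $B$ has finite type if and only if it has no piece, or a single piece of type (F1) or (F2);
\item $B$ is tame if and only if it has a single piece of type (T1)--(T4), or exactly two pieces, both of type (F1) with $m=2$.
\end{itemize}

For a piece $\sum_{i=a}^bk_i\al_i$ of a regular factor, put $k_{a-1}=k_{b+1}=0$. Dominance gives
\begin{equation}\label{dom}
\ell_i\ge2k_i-k_{i-1}-k_{i+1}\qquad(a\le i\le b).
\end{equation}
Summing, we get $\sum_{i=a}^b\ell_i\ge k_a+k_b\ge2$. So at least two parameters lie in every piece.

Suppose that exactly two do, with residues $u\le v$. Then $k_a=k_b=1$ and equality holds throughout \eqref{dom}. Hence the $k_i$ rise in steps of one to some $t$, equal $t$ on $[u,v]$, and then fall in steps of one. Such a piece has height
\begin{equation}\label{height}
t(v-u+t),
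\end{equation}
and it is of type (F1) or (F2) if $t=1$.

\para
\textit{Witnesses.}
By Lemma \ref{mono}, to prove infinite or wild type for all $n\ge N$ it suffices to find one such block of rank $N$ for some subfamily of the parameters. We specify it by a pair $(\La,\be)$ with $\La-\be$ dominant, written up to a diagram automorphism. Its type is read off from Theorem \ref{blocks}.

Pairs built from disjoint subfamilies can be added. If they belong to the same class, we add the weights and the roots, each placed at the residues of its own parameters. This preserves dominance. If they belong to different classes, we take the tensor product.

\begin{prop}\label{N1}
$\He_{n,r}$ is of infinite type if and only if $n\ge N_1$.
\end{prop}

\begin{proof}
We have $N_1\ge2$, and $\He_{1,r}$ has finite type. If there is a degenerate class, then $N_1=2$ and $\Ke_{2,2}$ is a witness. So assume that all classes are regular.

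If all classes have size one, then $N_1=2e$. A non-simple factor has rank at least $e$, and a factor of infinite type has rank at least $2e$. So a block of infinite type has rank at least $2e$. When $e<\infty$, the pair $(\La_0,2\delta)$ is a witness. We may therefore assume that some class has size at least two, so that $N_1\le e$.

If $N_1=e<\infty$, then $(\La_0+\La_d,\delta)$ is a witness. If $N_1<e$, we use one of the following, according to the term which attains the minimum.
\[
\begin{array}{ll}
\text{(b)}&(\La_0+\La_d,\ 2\ga_d+\al_{-1}+\al_{d+1});\\
\text{(c)}&(\La_0+\La_a+\La_d,\ \ga_d)\text{ with }0\le a\le d,\ d>0,\quad\text{or}\quad(3\La_0,\ 2\al_0+\al_1);\\
\text{(d)}&\text{the sum of }(\La_0+\La_d,\ \ga_d)\text{ and }(\La_0+\La_{d'},\ \ga_{d'}).
\end{array}
\]
None of these appears in Theorem \ref{blocks} (i), so all have infinite type.

Conversely, let $B$ be a block of infinite type. We show that $n\ge N_1$, and may assume $n<e$. If $B$ has two or more pieces, two parameters from each of two pieces give $n\ge(d_{ij}+1)+(d_{kl}+1)$. So suppose that it has one piece.
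\begin{itemize}
\item If exactly two parameters lie in it, then $t\ge2$ in \eqref{height}, so $n\ge2d_{ij}+4$.
\item If three parameters which are not all equal lie in it, then $n\ge d_{ij}+d_{jk}+1$ for a suitable ordering of them.
\item Otherwise $m\ge3$ equal parameters lie in it, and no others. Then $N_1\le3$, and the piece has height at least two. If its height is two, \eqref{dom} shows that it is $2\al_u$ with $m\ge4$, and then $N_1=2$ by (d).
\end{itemize}
In each case $n\ge N_1$.
\end{proof}

\begin{prop}\label{N2}
$\He_{n,r}$ is wild if and only if $n\ge N_2$.
\end{prop}

\begin{proof}
\emph{Case 1: $e=2$.} Theorem \ref{known} and Proposition \ref{degenerate} give the following information on a single class.
\begin{itemize}
\item For size at least three, the first wild block has rank $2$.
\item For two equal parameters, the block of rank $1$ is $F[x]/(x^2)$, and the first wild block has rank $3$.
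\item For two different parameters, the first non-simple block has rank $2$, and the first wild block has rank $4$.
\item For size one, the non-simple blocks of rank at most $3$ have rank at least $2$ and are Morita equivalent to $F[x]/(x^2)$. The first wild block has rank $6$.
\end{itemize}
So $\He_{n,r}$ is wild for $n\ge N_2$. For $n<N_2$, a block has either at most one non-simple factor, which is not wild, or exactly two, both Morita equivalent to $F[x]/(x^2)$. It is therefore not wild.

\smallskip
\emph{Case 2: $e\ge3$ and $m_1=1$.} There is no degenerate class, no tame factor, and no factor Morita equivalent to $F[x]/(x^2)$. So no block is tame, and Proposition \ref{N1} applies.

\smallskip
\emph{Case 3: $e\ge3$ and $m_1\ge2$.} We first give wild witnesses of rank $N_2$. If the minimum is attained in (b$'$), use $\Ke_{3,2}$ or $\Ke_{2,3}$. Otherwise, if $N_2=e$, there is no degenerate class and we use $(2\La_0,\delta)$. In the remaining cases $N_2<e$, and we use the following pairs.
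\[
\begin{array}{ll}
\text{(c$'$)}&(\La_0+\La_a+\La_d,\ \ga_d)\text{ with }0<a<d;\\
\kappa=1&(2\La_0+2\La_d,\ \ga_d);\\
\kappa=2&(\La_0+\La_d,\ \ga_d)+(2\La_0,\ \al_0);\\
\kappa=3&(2\La_0+\La_d,\ \ga_d+\al_{-1}+\al_0);\\
c_0=9&(2\La_0,\ \al_{-2}+2\al_{-1}+3\al_0+2\al_1+\al_2);\\
c_0=5&(2\La_0,\ \sigma)+(2\La_0,\ \al_0);\\
c_0=4&(3\La_0,\ \sigma),\quad\text{or }(2\La_0,\ \sigma)\text{ if }p=2;\\
c_0=3&(4\La_0,\ 2\al_0+\al_1),\quad\text{or a sum of three pairs }(2\La_0,\ \al_0),\\
&\text{or }(3\La_0,\ 2\al_0+\al_1)\text{ if }p=3;\\
c_0=2&(5\La_0,\ 2\al_0),\quad\text{or }(3\La_0,\ \al_0)+(2\La_0,\ \al_0),\\
&\text{or }(4\La_0,\ 2\al_0)\text{ if }p=2.
\end{array}
\]
In the sums for $c_0$, different summands are placed at different values. If there is a degenerate class here, then it has size two and $N_2=2$. Its value can then enter only through the summand $(2\La_0,\al_0)$, which is to be read as $\Ke_{1,2}$. None of the listed blocks appears in Theorem \ref{blocks} (i) or (ii), so all are wild.

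Conversely, let $B$ be a wild block. We show that $n\ge N_2$, and may assume $n<e$. If $B$ has a degenerate factor of rank at least two, then either $n\ge3$, or $n=2$ and this factor is $\Ke_{2,m}$ with $m\ge3$. Then $n\ge N_2$ by (b$'$). Otherwise we may use \ref{pieces}. If three values lie in one piece, then $n\ge N_2$ by (c$'$). There remain three possibilities.

\smallskip
(1) \emph{Exactly two values $a,b$ lie in some piece.} Let their residues be $u<v$. Put $d=v-u=d(a,b)$ and $\ga=\al_u+\dots+\al_v$. The piece has height at least $d+1$. We claim that $n\ge d+\kappa(a,b)$. This is clear if $n\ge d+3$ or if both values are repeated, so assume neither.

If there is a second piece, it has height one. A repeated value other than $a,b$ lies in it, so $\kappa(a,b)=2$ and $n=d+2$.

If there is no second piece, then the piece is not $\ga$, since $\ga$ is of type (F2) or (T1). So it is $\ga+\al_i$ for some $i$, and $n=d+2$. Now \eqref{dom} at $i$ forces $i\in\{u,v\}$ and $\ell_i\ge3$. Again $\kappa(a,b)=2$.

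\smallskip
(2) \emph{There are several pieces, with one value in each.} These values are repeated, so $m_2\ge2$. If there are at least three pieces, then $m_3\ge2$ and $c_0\le3\le n$. If $m_1\ge3$, then $c_0=2\le n$. Otherwise there are two pieces, with two parameters in each. Their heights are squares by \eqref{height}, and are not both $1$ because $B$ is wild. So $n\ge5\ge c_0$.

\smallskip
(3) \emph{There is one piece, and one value lies in it.} Let this value have multiplicity $m$ and residue $u$. If $m=2$, the height is $t^2$. By (F1) and (T2), either $t\ge3$, or $t=2$ and $p=2$. So $n\ge c_0$.

Let $m\ge3$, so that $c_0\le4$. We need only consider heights two and three. For height two, the piece is $2\al_u$ with $m\ge4$. By (T4), $m\ge5$ or $p=2$, so $c_0=2$. For height three, $c_0\le3$ if $m\ge4$. If $m=3$, then \eqref{dom} shows that the piece is $2\al_u+\al_{u\pm1}$. By (T3) we have $p=3$, so again $c_0\le3$.
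\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) combines Propositions \ref{N1} and \ref{N2}. If $n\ge N_1$, then $\Sc_{n,r}$ is wild by Theorem \ref{blocks} (iii). If $2\le n<N_1$, then $m_1\le3$ by \ref{thresholds} (d). So $m\le3$ in Theorem \ref{blocks} (v), and all blocks of $\Sc_{n,r}$ have finite type. This proves (ii). Finally, the blocks of $\He_{1,r}$ are the algebras $F[x]/(x^{m_i})$, so those of $\Sc_{1,r}$ are Morita equivalent to the $\Gamma_{m_i}$. This proves (iii).
\end{proof}

\refstepcounter{thm}\label{final}
\medskip\noindent\textbf{Remarks \thethm.}

(i) Let $q\ne1$ and $Q_i\in q^{\ZZ}$. If no three parameters coincide, then $N_1$ equals the bound in \cite[Theorem 3.13]{Wad}. If three coincide, that bound is $1$, whereas $N_1$ is $2$ or $3$. For example, $\He_{1,3}(q;1,1,1)=F[x]/(x^3)$ has finite type, and so has $\He_{2,3}(q;1,1,1)$ for $e\ge3$. Likewise, the assertion in \cite[Theorem 3.10]{Wad} that $\Sc_{1,r}(1;1,\dots,1)$ has finite type holds only for $r\le3$.

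(ii) The question in \cite[Remark 3.11]{Wad} is answered by Proposition \ref{degenerate} and Theorem \ref{blocks}. The algebra $\He_{2,r}(1;1,\dots,1)$ is tame for $r=2$ and wild for $r\ge3$, while $\Sc_{2,r}(1;1,\dots,1)$ is wild for all $r\ge2$.

(iii) Our proofs use only the properties of $\Sc_{n,r}$ listed in \ref{schur}. Category $\mathcal O$ for the rational Cherednik algebra of $G(r,1,n)$ over $\mathbb C$ has the same properties, with the KZ functor in place of $\ve$ \cite{GGOR}. It is a highest weight category in which standard and costandard objects have the same composition factors. The functor KZ is a quotient functor onto the modules over an Ariki--Koike algebra, is fully faithful on projectives, and kills no standard object. Hence Theorem \ref{blocks} (iii)--(v) and Theorem \ref{main} (ii), (iii) also hold for this category, for all parameters.

\end{document}
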